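\documentclass[10pt,leqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{propn}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}

\newcommand{\alg}{\mathsf{A}}
\newcommand{\blg}{\mathsf{B}}
\newcommand{\clg}{\mathsf{C}}
\newcommand{\dlg}{\mathsf{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\Com}{\Delta}
\newcommand{\Cou}{\epsilon}
\newcommand{\Nn}{\mathfrak{N}}
\newcommand{\pair}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Idempotent states and expected subalgebras]
{Idempotent states and expected subalgebras without the antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A short proof is given of the theorem of Salmi and Skalski
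that idempotent states on a unimodular coamenable locally compact
quantum group correspond bijectively to its right invariant expected
$C^*$-subalgebras. One direction is reduced to the Kadison--Schwarz
inequality, and the other to a bounded operator intertwining the two
regular representations. Neither the antipode nor modular theory nor
the dual quantum group is used. Short proofs of the extension to the
non-unimodular case and of the characterisation of Haar idempotents
are also included.
\end{abstract}

\maketitle

By the theorem of Kawada and It\^o \cite{KI} and its later extensions,
a probability measure on a locally compact group which equals its
convolution square is the Haar measure of a compact subgroup. Pal's
example \cite{Pal} shows that even a finite quantum group may have too
few quantum subgroups to account for its idempotent states. For
coamenable compact quantum groups Franz and Skalski \cite{FS} found a
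substitute for subgroups: translation invariant subalgebras which admit
a conditional expectation preserving the Haar state. Salmi and Skalski
carried this correspondence over to unimodular coamenable locally
compact quantum groups \cite[Theorem~3.5]{SS1}, and showed that for Haar
idempotents unimodularity is not needed \cite[Theorem~3.13]{SS1}. In
\cite{SS2} they removed both unimodularity and coamenability in general.
Other approaches go through integrable coideals preserved by the scaling
group \cite{KK} and through group-like projections of the dual quantum
group \cite{FK}.

The purpose of this note is to simplify the proof. The statements are
not new, and we keep the coamenability assumption of \cite{SS1}. The
argument of \cite{SS1}, reused in \cite{SS2}, has two halves. To show
that convolution with an idempotent state is a conditional expectation,
it combines a convolution identity from \cite{FS} with a computation in
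a triple tensor product. To show the converse, it uses the antipode,
strong right invariance of the Haar weight, the density of the algebra
$L^1_\sharp$ and a characterisation of convolution operators. None of
these ingredients is needed below.

For the first half it is enough that the convolution operator is a
completely positive idempotent preserving a faithful weight. The second
half comes down to showing that a subspace of $L^2$ which is invariant
under right translations has an invariant orthogonal complement.
Classically this is immediate, because the adjoint of a translation is
the translation by the inverse element, and this is why the antipode
appears in the quantum case. We use instead the following observation,
in which no inverse occurs. If $\rho$ is the right regular
representation of a group and $\eta$ is a suitable vector, then the
operator $\Theta$ sending $\xi$ to the function
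$s\mapsto\pair{\xi,\rho_s\eta}$ is bounded and turns each $\rho_t^*$ into
a left translation. Left translations are isometric for the left Haar
measure, so $\Theta^*\Theta$ commutes with $\rho$. Hence the kernel of
$\Theta$, which is the orthogonal complement of the orbit of $\eta$, is
invariant. This reasoning survives quantisation.

Both devices have a history. The first is the standard argument for
fixed points of a Markov map with a faithful invariant state (see
\cite{KN}), here applied to a weight. Coefficient operators such as
$\Theta$ are the basic tool in the theory of square-integrable
representations (see \cite{DM} and, for quantum groups, \cite{BM}), and
the two Haar weights are played against each other in a related way in
the proof of unitarity of the regular representation in \cite{KV}. Our
contribution is to apply them to this correspondence.

The plan is as follows. Section~1 contains a lemma on weight-preserving
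maps and the facts about quantum groups that we use. Section~2 passes
from states to subalgebras. Section~3 passes back and completes the
proof of the main result, Theorem~\ref{main}. Section~4, on which the
main result does not depend, removes unimodularity and treats Haar
idempotents. No result on idempotent states is quoted in any of the
proofs.

\section{Preliminary facts and notation}

The symbol $\ot$ stands for the minimal tensor product of
$C^*$-algebras, $M(\cdot)$ for the multiplier algebra and $K(H)$ for the
compact operators on $H$. Functionals, slice maps and nondegenerate
$^*$-homomorphisms are extended to multiplier algebras without change of
notation; the extensions are strictly continuous on bounded sets
\cite{Lance}. Inner products are linear in the first variable.

\subsection*{Weights and conditional expectations}

Let $\theta$ be a faithful, densely defined, lower semicontinuous weight
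on a nonzero $C^*$-algebra $\alg$. Then
$\Nn_\theta=\{a\in\alg:\theta(a^*a)<\infty\}$ is a dense left ideal, the
GNS map $\Lambda_\theta:\Nn_\theta\to H_\theta$ is injective, and $\alg$
acts faithfully and nondegenerately on $H_\theta$. A positive map
$T:\alg\to\alg$ \emph{preserves} $\theta$ if $\theta(T(a))=\theta(a)$
whenever $a\ge0$ and $\theta(a)<\infty$. A \emph{conditional
expectation} is a projection of norm one onto a $C^*$-subalgebra. By
Tomiyama's theorem it is completely positive and is a bimodule map over
its range.

\begin{lem}\label{KS}
Let $T:\alg\to\alg$ be a completely positive contraction preserving
$\theta$. Then $T(\Nn_\theta)\subset\Nn_\theta$, and
$\Lambda_\theta(a)\mapsto\Lambda_\theta(T(a))$ extends to a contraction
$T_\theta$ on $H_\theta$. If $T^2=T$, then $T_\theta$ is an orthogonal
projection and $T$ is a conditional expectation.
\end{lem}

\begin{proof}
The first claim follows by applying $\theta$ to the Kadison--Schwarz
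inequality $T(a)^*T(a)\le T(a^*a)$. Let $T^2=T$. Then $T_\theta$ is a
contractive idempotent, hence an orthogonal projection. For
$x\in T(\Nn_\theta)$ we have $x^*x\le T(x^*x)$, and the two sides have
the same finite weight. As $\theta$ is faithful, they are equal. By
density, $x^*x\in T(\alg)$ for every $x$ in the closed self-adjoint
subspace $T(\alg)$, and by polarisation this subspace is an algebra.
\end{proof}

\subsection*{Locally compact quantum groups}

Throughout, $(\alg,\Com)$ is a reduced $C^*$-algebraic quantum group in
the sense of \cite{KV}. Thus $\Com:\alg\to M(\alg\ot\alg)$ is a
coassociative nondegenerate $^*$-homomorphism, and each of
$\Com(\alg)(\alg\ot1)$ and $\Com(\alg)(1\ot\alg)$ spans a dense subspace
of $\alg\ot\alg$ (the \emph{cancellation laws}). For $\mu,\nu\in\alg^*$
put $\overline\mu(a)=\overline{\mu(a^*)}$ and
\[
\mu\star\nu=(\mu\ot\nu)\Com,\qquad L_\mu=(\mu\ot\id)\Com,\qquad
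R_\mu=(\id\ot\mu)\Com .
\]
The operators $L_\mu$, $R_\mu$ map $\alg$ to itself, and
\[
L_\mu L_\nu=L_{\nu\star\mu},\quad R_\mu R_\nu=R_{\mu\star\nu},\quad
L_\mu R_\nu=R_\nu L_\mu,\quad \nu\circ L_\mu=\mu\star\nu=\mu\circ R_\nu .
\]
We assume that $\alg$ is \emph{coamenable}: there is a character $\Cou$,
the counit, with $L_\Cou=R_\Cou=\id$ \cite{BT}. In particular
$\Cou\circ L_\mu=\mu=\Cou\circ R_\mu$.

The Haar weights $\phi$ and $\psi$ are faithful, densely defined and
lower semicontinuous. Their invariance means that for each state $\mu$
the map $L_\mu$ preserves $\phi$ and the map $R_\mu$ preserves $\psi$.
The quantum group is \emph{unimodular} if $\phi=\psi$. By
Lemma~\ref{KS} and linearity, for every $\mu\in\alg^*$ the formulas
\[
\lambda(\mu)\Lambda_\phi(a)=\Lambda_\phi(L_\mu(a)),\qquad
\rho(\mu)\Lambda_\psi(a)=\Lambda_\psi(R_\mu(a))
\]
define bounded operators on $H_\phi$ and $H_\psi$ respectively. The map
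$\lambda$ is injective and antimultiplicative, $\rho$ is multiplicative,
and $\rho(\Cou)=1$.

Apart from these axioms, Sections~2 and~3 use only the existence of the
two regular representations \cite[Sections~2--4]{KV}: there are
unitaries $U\in M(K(H_\phi)\ot\alg)$ and $V\in M(K(H_\psi)\ot\alg)$ such
that for $\mu\in\alg^*$ and $a\in\alg$
\begin{equation}\label{regular}
(\id\ot\mu)U=\lambda(\mu),\qquad(\id\ot\mu)V=\rho(\mu),\qquad
\Com(a)=V(a\ot1)V^*,
\end{equation}
and the slices $(\sigma\ot\id)V$, $\sigma\in B(H_\psi)_*$, form a dense
subspace of $\alg$. Here $V$ is the right multiplicative unitary and $U$
is the flipped adjoint of the left one.

\section{Idempotent states and the associated subalgebras}

We begin with the two classes of objects to be compared.

\begin{deft}
A state $\omega\in\alg^*$ is \emph{idempotent} if
$\omega\star\omega=\omega$. We then put $\clg_\omega=L_\omega(\alg)$.
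For idempotent states, $\omega\prec\omega'$ means that
$\omega\star\omega'=\omega'$.
\end{deft}

\begin{deft}
A $C^*$-subalgebra $\clg$ of $\alg$ is \emph{right invariant} if every
$R_\mu$, $\mu\in\alg^*$, maps it into itself. It is \emph{expected} if it
is the range of a conditional expectation preserving both $\phi$ and
$\psi$.
\end{deft}

\begin{propn}\label{forward}
If $\omega$ is an idempotent state, then $\clg_\omega$ is a right
invariant $C^*$-subalgebra, $L_\omega$ is a $\phi$-preserving
conditional expectation onto it, and $\lambda(\omega)$ is an orthogonal
projection.
\end{propn}

\begin{proof}
Apply Lemma~\ref{KS} to $T=L_\omega$ and $\theta=\phi$. The range of
$L_\omega$ is right invariant because $L_\omega$ commutes with each
$R_\mu$.
\end{proof}

The projections $\lambda(\omega)$ also describe the order, as in
\cite[Section~2]{KaS}.

\begin{propn}\label{order}
For idempotent states $\omega$, $\omega'$ we have $\omega\prec\omega'$
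if and only if $\clg_\omega\supset\clg_{\omega'}$. If
$\clg_\omega=\clg_{\omega'}$, then $\omega=\omega'$.
\end{propn}

\begin{proof}
The relation $\omega\prec\omega'$ says that
$\lambda(\omega')\lambda(\omega)=\lambda(\omega')$. The inclusion says
that $L_\omega L_{\omega'}=L_{\omega'}$, that is,
$\lambda(\omega)\lambda(\omega')=\lambda(\omega')$. These two equations
are adjoints of each other. If $\clg_\omega=\clg_{\omega'}$, each
projection dominates the other, so $\lambda(\omega)=\lambda(\omega')$
and $\omega=\omega'$.
\end{proof}

\section{From right invariant expected subalgebras to idempotent states}

The following lemma takes the place of the antipode.

\begin{lem}\label{key}
Let $\eta=b^*\zeta$, where $b\in\Nn_\phi$ and $\zeta\in H_\psi$. Then
the subspace $(\rho(\alg^*)\eta)^\perp$ of $H_\psi$ is invariant under
$\rho(\mu)$ for all $\mu\in\alg^*$.
\end{lem}

\begin{proof}
Let the second legs of $U$ and $V$ act on a Hilbert space $H$ carrying a
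faithful nondegenerate representation of $\alg$. For $\xi\in H_\psi$
define $t_\xi:H\to H_\psi\ot H$ by $t_\xi\kappa=\xi\ot\kappa$, and put
$g(\xi)=t_\eta^*V^*t_\xi$. This is the adjoint of a slice of $V$, so
$g(\xi)\in\alg$, and by \eqref{regular}
\begin{equation}\label{coeff}
\nu(g(\xi))=\pair{\xi,\rho(\overline\nu)\eta},\qquad\nu\in\alg^*.
\end{equation}
As $(b\ot1)V^*=V^*\Com(b)$, we have $g(\xi)=t_\zeta^*V^*\Com(b)t_\xi$.
Writing $\sigma_\xi=\pair{\,\cdot\,\xi,\xi}\in\alg^*$, we get
\[
g(\xi)^*g(\xi)\le\|\zeta\|^2\,t_\xi^*\Com(b^*b)t_\xi
=\|\zeta\|^2L_{\sigma_\xi}(b^*b).
\]
By left invariance the right-hand side has weight
$\|\zeta\|^2\phi(b^*b)\|\xi\|^2$. Hence $\Theta\xi=\Lambda_\phi(g(\xi))$
defines a bounded operator $\Theta:H_\psi\to H_\phi$. By \eqref{coeff}
its kernel is $(\rho(\alg^*)\eta)^\perp$.

For $\mu,\nu\in\alg^*$, formula \eqref{coeff} gives
\[
\nu\bigl(L_\mu(g(\xi))\bigr)=(\mu\star\nu)(g(\xi))
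=\pair{\xi,\rho(\overline\mu)\rho(\overline\nu)\eta}
=\nu\bigl(g(\rho(\overline\mu)^*\xi)\bigr).
\]
Thus $\lambda(\mu)\Theta=\Theta\rho(\overline\mu)^*$ for every $\mu$.
Since $\rho(\overline\mu)^*=(\id\ot\mu)(V^*)$, this means that
\[
U(\Theta\ot1)=(\Theta\ot1)V^*.
\]
Multiplying each side on the left by its adjoint, we obtain
$\Theta^*\Theta\ot1=V(\Theta^*\Theta\ot1)V^*$. So $\Theta^*\Theta$
commutes with every $\rho(\mu)$, and $\ker\Theta=\ker\Theta^*\Theta$ is
invariant.
\end{proof}

\begin{propn}\label{backward}
Let $E$ be a conditional expectation onto a right invariant
$C^*$-subalgebra $\clg$, preserving $\phi$ and $\psi$. Then
$\omega=\Cou\circ E$ is an idempotent state and $E=L_\omega$.
\end{propn}

\begin{proof}
By Lemma~\ref{KS}, $E_\psi$ is the orthogonal projection onto the
closure $H_0$ of $\Lambda_\psi(\clg\cap\Nn_\psi)$. As $\clg$ is right
invariant, $H_0$ is invariant under $\rho(\alg^*)$. Let $X$ be the set
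of vectors
\[
E(b)^*\Lambda_\psi(c)=E_\psi\,b^*\Lambda_\psi(c),\qquad
b\in\Nn_\phi,\ c\in\clg\cap\Nn_\psi .
\]
The left-hand side shows that Lemma~\ref{key} applies to each of them,
since $E(b)\in\Nn_\phi$. The right-hand side shows that $X$ is dense in
$H_0$, since $\Nn_\phi$ is dense in $\alg$ and $\alg$ acts
nondegenerately. Recalling that $\rho(\Cou)=1$, we see that
\[
H_0^\perp=\bigcap_{\eta\in X}(\rho(\alg^*)\eta)^\perp ,
\]
so $H_0^\perp$ is invariant as well. Therefore $E_\psi$ commutes with
each $\rho(\mu)$. In other words $ER_\mu=R_\mu E$ on $\Nn_\psi$, and
hence on $\alg$. Now for all $\mu\in\alg^*$
\[
\mu\circ E=\Cou\circ R_\mu\circ E=\Cou\circ E\circ R_\mu
=\omega\circ R_\mu=\mu\circ L_\omega ,
\]
so $E=L_\omega$. From $E^2=E\ne0$ we get
$\omega\star\omega=\omega\ne0$, whence $\|\omega\|\ge1$. Being positive
and contractive, $\omega$ is a state.
\end{proof}

\begin{tw}[{\cite[Theorem~3.5]{SS1}}]\label{main}
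Let $\alg$ be a unimodular coamenable locally compact quantum group.
Then $\omega\mapsto\clg_\omega=L_\omega(\alg)$ is a bijection from the
set of idempotent states onto the set of right invariant expected
$C^*$-subalgebras of $\alg$. Its inverse is
$\clg\mapsto\Cou\circ E_\clg$, where $E_\clg$ is the unique conditional
expectation onto $\clg$ preserving the Haar weights. Moreover
$\omega\prec\omega'$ if and only if $\clg_\omega\supset\clg_{\omega'}$.
\end{tw}

\begin{proof}
As $\phi=\psi$, Proposition~\ref{forward} shows that $\clg_\omega$ is
right invariant and expected. Proposition~\ref{order} gives injectivity
and the statement about the order. Proposition~\ref{backward} gives
surjectivity and the formula for the inverse; together with injectivity
it also shows that $E_\clg$ is unique.
\end{proof}

The counit is the least idempotent state and $\clg_\Cou=\alg$, so the
words `order-preserving' in \cite{SS1} have to be read with the
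subalgebras ordered by reverse inclusion.

A reader willing to quote duality theory can omit Lemma~\ref{key}. The
norm closure of $\{\rho(\mu):\mu\text{ normal}\}$ is self-adjoint
\cite[Section~8]{KV}, so the orthogonal complement of any invariant
subspace is invariant. That shortcut needs only that $E$ preserve
$\psi$, as in \cite[Proposition~3.3]{SS1}. However, the self-adjointness
is derived in \cite{KV} from the antipode, and we have not used it.

\section{Non-unimodular quantum groups and Haar idempotents}

In this section $\alg$ is any coamenable locally compact quantum group
and $\omega$ is an idempotent state on $\alg$. We first record a routine
fact about multipliers.

\begin{lem}\label{mult}
Let $\dlg$ be a $C^*$-algebra and $F=\id_\dlg\ot L_\omega$. An element
$x\in M(\dlg\ot\alg)$ belongs to $M(\dlg\ot\clg_\omega)$ if and only if
$F(x)=x$. In that case $F(xy)=xF(y)$ and $F(yx)=F(y)x$ for all
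$y\in\dlg\ot\alg$.
\end{lem}

\begin{proof}
The map $F=(\id\ot\omega\ot\id)(\id\ot\Com)$ is unital and strictly
continuous on bounded subsets of $M(\dlg\ot\alg)$, and restricts to a
conditional expectation from $\dlg\ot\alg$ onto $\dlg\ot\clg_\omega$. It
takes an approximate unit to a net converging strictly to $1$, so
$\dlg\ot\clg_\omega$ is nondegenerate in $\dlg\ot\alg$. Each
$x\in M(\dlg\ot\clg_\omega)$ is thus a strict limit of a bounded net in
$\dlg\ot\clg_\omega$, which gives $F(x)=x$ and the module identities.
Conversely, let $F(x)=x$ and $y\in\dlg\ot\clg_\omega$. By strict
continuity $F(xy)=F(x)y=xy$, so $xy\in\dlg\ot\clg_\omega$. The same
holds for $yx$.
\end{proof}

Unimodularity entered the proof of Theorem~\ref{main} only to ensure
that $L_\omega$ preserves $\psi$. To prove this in general we need two
facts about the modular element $\delta$. First, $(\delta^{it})$ is a
strictly continuous group of unitaries in $M(\alg)$ with
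$\Com(\delta^{it})=\delta^{it}\ot\delta^{it}$, and $\psi=\phi_\delta$
\cite[Section~7]{KV}. Secondly, by
\cite[Definition~1.1 and Proposition~3.3]{Vaes},
\begin{equation}\label{RN}
\psi(a)=\lim_{n\to\infty}\phi(d_nad_n),\qquad a\in\alg_+,
\end{equation}
where, for certain constants $\beta_n>0$, the self-adjoint multipliers
$d_n$ are given by
\[
d_n=\beta_n\,\delta^{1/2}\int_{\mathbb R}e^{-n^4t^4}\delta^{it}\,dt
=\beta_n\int_{\mathbb R}e^{-n^4(t+i/2)^4}\delta^{it}\,dt .
\]

The next result, and the first step of its proof, are from \cite{SS2}.
Formula \eqref{RN} replaces the analytic continuation and the appeal to
uniqueness of the Haar weight used there.

\begin{propn}\label{psi}
The conditional expectation $L_\omega$ preserves $\psi$.
\end{propn}

\begin{proof}
The continuous function $t\mapsto\omega(\delta^{it})$ equals its square
and takes the value $1$ at $0$, so it is identically $1$. Hence
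$L_\omega$ fixes each $\delta^{it}$, and therefore each $d_n$. Let
$a\ge0$ and $\psi(a)<\infty$. For large $n$ we have
$\phi(d_nad_n)<\infty$, and then Lemma~\ref{mult} gives
\[
\phi(d_nL_\omega(a)d_n)=\phi(L_\omega(d_nad_n))=\phi(d_nad_n).
\]
Let $n\to\infty$ and use \eqref{RN}.
\end{proof}

\begin{cor}\label{general}
Theorem~\ref{main} holds without the assumption of unimodularity.
\end{cor}

We turn to Haar idempotents. A unital $C^*$-algebra $\blg$ with a unital
coproduct $\Com_\blg$ satisfying the cancellation laws has a unique Haar
state $h$, and $\mu\star h=h$ for all states $\mu$ on $\blg$. Moreover
$\{b\in\blg:h(b^*b)=0\}$ is a two-sided ideal (\cite{Wor}; see also
\cite[Theorem~2.1]{BMT}). In particular $h$ is faithful if its GNS
representation is.

\begin{deft}
The state $\omega$ is a \emph{Haar idempotent} if
$\omega=h\circ\pi_\blg$, where $\blg$ is as above with faithful Haar
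state $h$, and $\pi_\blg:\alg\to\blg$ is a surjective $^*$-homomorphism
with $(\pi_\blg\ot\pi_\blg)\Com=\Com_\blg\pi_\blg$. A right invariant
$C^*$-subalgebra $\clg$ is \emph{symmetric} if
$V^*(1\ot\clg)V\subset M(K(H_\psi)\ot\clg)$.
\end{deft}

The equivalence of (i)--(iii) below is \cite[Theorem~3.7]{SS1}, where
the part concerning (ii) is deduced from the main results of
\cite{Salmi}. Condition (iv), which says that $\pi$ is
$\clg_\omega$-trivial in the terminology of \cite{SS1}, allows a direct
proof. The construction of the quotient quantum group follows the
pattern of \cite{FST} and \cite{SS1}.

\begin{tw}\label{Haar}
Let $(\pi,H_\omega,\Omega)$ be the GNS triple of $\omega$. The following
are equivalent:
\begin{enumerate}
\item[(i)] $\omega$ is a Haar idempotent;
\item[(ii)] $\clg_\omega$ is symmetric;
\item[(iii)] $N_\omega=\{a\in\alg:\omega(a^*a)=0\}$ is a two-sided ideal;
\item[(iv)] $\pi(c)=\Cou(c)1$ for all $c\in\clg_\omega$.
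\end{enumerate}
\end{tw}

\begin{proof}
(i)$\Rightarrow$(iii) As $h$ is faithful, $N_\omega=\ker\pi_\blg$.

(iii)$\Rightarrow$(iv) For $a\in\alg$ and $c\in\clg_\omega$ we have
$\omega(ac)=\Cou(L_\omega(a)c)=\omega(a)\Cou(c)$. Thus
$\pi(c)\Omega=\Cou(c)\Omega$, and so $a(c-\Cou(c)1)\in N_\omega$. By
(iii), $N_\omega=\ker\pi$, and (iv) follows since $\pi$ is
nondegenerate.

(iv)$\Rightarrow$(i) The counit does not vanish on $\clg_\omega$, so
$\blg=\pi(\alg)$ contains $1$. For every state $\mu$ on $\blg$,
condition (iv) gives
\begin{equation}\label{absorb}
\omega\star(\mu\circ\pi)=\mu\circ\pi\circ L_\omega
=\Cou\circ L_\omega=\omega .
\end{equation}
Let $a\in\ker\pi$ and $b\in\alg$. Taking for $\mu$ the vector state of a
unit vector $\zeta\in H_\omega$, we get
\[
\|(\pi\ot\pi)(\Com(ab))(\Omega\ot\zeta)\|^2=\omega(b^*a^*ab)=0 .
\]
By the cancellation laws the vectors
$(\pi\ot\pi)(\Com(b))(\Omega\ot\zeta)$ span a dense subspace, so
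$(\pi\ot\pi)\Com(a)=0$. Hence $\Com_\blg\pi=(\pi\ot\pi)\Com$ defines a
unital $^*$-homomorphism $\Com_\blg:\blg\to\blg\ot\blg$, which inherits
coassociativity and the cancellation laws. Let $h$ be its Haar state and
$\omega'$ the vector state of $\Omega$ on $\blg$. Then
$h=\omega'\star h=\omega'$ by \eqref{absorb}. The GNS representation of
$h$ is therefore the identity representation of $\blg$, so $h$ is
faithful, and $\omega=h\circ\pi$.

(iv)$\Rightarrow$(ii) Let $c\in\clg_\omega$ and $x=V^*(1\ot c)V$. For
$\nu\in\alg^*$ we have $\pi(R_\nu(c))=\Cou(R_\nu(c))1=\nu(c)1$, so
$(\pi\ot\id)\Com(c)=1\ot c$. Multiplicativity of $\rho$ means, in leg
notation, that $(\id\ot\Com)V=V_{12}V_{13}$. Thus
\[
(\id\ot\Com)(x)=V_{13}^*V_{12}^*\Com(c)_{23}V_{12}V_{13}.
\]
Applying $\pi$ to the middle leg replaces $\Com(c)_{23}$ by
$1\ot1\ot c$, so the factors in the legs $1,2$ cancel and leave
$x_{13}$. Hence $(\id\ot L_\omega)(x)=x$, and Lemma~\ref{mult} applies.

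(ii)$\Rightarrow$(iv) Let $c\in\clg_\omega$, $c_0=c-\Cou(c)1$ and
$x=V^*(1\ot c_0^*c_0)V$. By Lemma~\ref{mult}, $x$ is fixed by
$\id\ot L_\omega$, so $(\id\ot\omega)(x)=(\id\ot\Cou)(x)=0$. This says
that $(1\ot\pi(c_0))\,(\id\ot\pi)(V)\,(\xi\ot\Omega)=0$ for all
$\xi\in H_\psi$. Therefore $\pi(c_0)\pi(a)\Omega=0$ for every slice
$a=(\sigma\ot\id)V$. Such slices are dense in $\alg$, so $\pi(c_0)=0$.
\end{proof}

Corollary~\ref{general} and Theorem~\ref{Haar} together give the second
correspondence of \cite{SS1}.

\begin{cor}[{\cite[Theorem~3.13]{SS1}}]
For any coamenable locally compact quantum group $\alg$, the bijection
$\omega\mapsto\clg_\omega$ maps the Haar idempotents onto the symmetric
right invariant expected $C^*$-subalgebras of $\alg$.
\end{cor}

\end{document}
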